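\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\lo}{\underline{U}}

\title{On the Typical Complexity of DNF Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the shortest disjunctive normal form (DNF) of a random Boolean function. Its length has been known to be of order $2^n/(\log n\log\log n)$ since the 1980s.

Our first result is an asymptotic formula. The length is $(H(\alpha_n)+o(1))\,2^n/(\log n\log\log n)$, where $\alpha_n$ records the position of $\log n\log\log n$ between two powers of two, and $H$ is a locally Lipschitz function given by an infimum over finite look-up tables. The formula holds for every fixed density of ones and of don't-cares. It holds for all $n$ outside vanishingly short windows, in which the size of the largest useful terms doubles.

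Our second result is an algorithm that runs in time almost linear in the truth table and, for the same $n$, finds a DNF within a factor $1+o(1)$ of the shortest one for almost all functions. In the worst case, even constant-factor approximation is intractable under standard assumptions.

Both results rest on a self-improvement argument: optimal DNFs for functions of $K$ variables can be lifted to any much larger number of variables without loss. The lifting counts subcubes through single points. We do not obtain a closed form for $H$ in general. We evaluate it on most of its domain for sparse functions, and we show that $H<1.09$ for uniformly random functions, where the best published constant oscillates between $1.388$ and $1.542$.
\end{abstract}

\section{Introduction}

Writing a Boolean function as a disjunction of as few terms as possible is one of the oldest problems in circuit design \cite{Qui52,McC56}. A term is a subcube of $Q_n:=\{0,1\}^n$, so the task is to cover the ones of the function by few subcubes that avoid its zeros. In practice some inputs are \emph{don't-cares}, and we allow these from the start.

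\begin{definition}[DNF length]
A \emph{function} on $Q_n$ is a pair $f=(A,B)$ with $A\subseteq B\subseteq Q_n$. A \emph{DNF for $f$} is a family of subcubes of $B$ whose union contains $A$. We write $\ell(f)$ for the least size of such a family.
\end{definition}

\begin{definition}[Random function]
Let $0<u\le q<1$. In a \emph{random $(u,q)$-function}, each point independently lies in $A$ with probability $u$, and in $B\setminus A$ with probability $q-u$.
\end{definition}

The case $u=q=1/2$ is a uniformly random Boolean function. Logarithms are binary, and we put
\[
L_n:=\log n\cdot\log\log n .
\]

\subsection{The typical length}
The length of a typical function has been studied since the 1960s; see the survey \cite{SC89}. Nigmatullin showed that $\ell(f)$ is concentrated around its mean. The order of the mean was settled by an upper bound of Korshunov, and the best lower bound is due to Kuznetsov. Pippenger \cite{Pip03} gives an account of this work, reproves the results of Nigmatullin and Kuznetsov, and obtains the best published upper bound.

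\begin{theorem}[Kuznetsov; Pippenger \cite{Pip03}]
For a uniformly random Boolean function,
\[
(1+o(1))\frac{2^n}{L_n}\le \E\,\ell(f)\le (P(n)+o(1))\frac{2^n}{L_n},
\]
where $P(n)$ oscillates between $1.38826\ldots$ and $1.54169\ldots$.
\end{theorem}

The oscillation has a simple source. The useful subcubes have about $L_n$ points, but the size of a subcube is a power of two. The two bounds do not tell us whether this rounding is the only way in which $n$ affects the normalized length.

\begin{question}\label{q:law}
Is there an asymptotic formula for the length of the shortest DNF of a random function?
\end{question}

\subsection{Finding a short DNF}
Computing $\ell(f)$ from the truth table is NP-hard. Moreover, for some $\gamma>0$, it cannot be approximated in polynomial time within a factor $n^\gamma$ unless NP has quasi-polynomial time algorithms \cite{AHMPS08,Fel09}. On random functions, Pippenger's construction comes within a factor $1.55$ of the optimum. It is of a greedy type, and for many random optimization problems the gap between greedy and optimal solutions is believed to be impossible to close efficiently.

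\begin{question}\label{q:alg}
Can a DNF of length $(1+o(1))\ell(f)$ be found efficiently for almost all $f$?
\end{question}

\subsection{Hazard-derivatives}
Subcubes through a single point also appear in the work of London Arazi and Shpilka \cite{LS24} on hazard-free formulas. It uses the following notion of Ikenmeyer et al.

\begin{definition}[Hazard-derivative \cite{IKL19}]
Let $g:Q_n\to\{0,1\}$ and $x,y\in Q_n$. Then $\mathrm{d}g(x;y)=0$ if $g$ is constant on the subcube through $x$ whose free coordinates are the ones of $y$, and $\mathrm{d}g(x;y)=1$ otherwise.
\end{definition}

It is shown in \cite{LS24} that the monotone function $\mathrm{d}g(x;\cdot)$ encodes the prime implicants through $x$. This lets them assemble a formula for $g$ from local pieces, one for each base point. For a random $g$ they control all the pieces by a first-moment computation.

The subcubes in our ordinary DNFs can also be described as zeros of derivatives. A hazard-free DNF must keep every prime implicant, whereas we sample a few zeros of the derivatives. For this we need to count these zeros close to the weight at which they disappear. We then apply the resulting procedure to auxiliary sparse functions, obtained from $f$ through a look-up table.

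\subsection{Our results}
Put $\beta:=\log(1/q)$ and $I_q:=\bigl(\frac1{2\beta},\frac1\beta\bigr)$. The \emph{phase} $\alpha_n$ is the unique number in $\bigl(\frac1{2\beta},\frac1\beta\bigr]$ for which $\alpha_nL_n$ is a power of two. For $\alpha>0$, we call the numbers $2^i/\alpha$, $i\in\mathbb Z$, the \emph{prices} for $\alpha$. We write $\lceil t\rceil_\alpha$ for the least price that is at least $t$, and define
\[
\Phi_\alpha(\lambda):=\int_0^\lambda \Bigl\lceil \log\frac1p\Bigr\rceil_\alpha\,dp \qquad (0\le\lambda<1).
\]

\begin{definition}[Tables and the profile]\label{def:table}
A \emph{table} $\cD$ of order $K$ assigns a DNF $\cD(g)$ to every function $g$ on $Q_K$. For a subcube $T\subseteq Q_K$, let $\lambda_T:=\Pr[T\in\cD(g)]$, where $g$ is a random $(u,q)$-function. We define
\[
\cost_\alpha(\cD):=2^{-K}\sum_T\Phi_\alpha(\lambda_T),\qquad H(\alpha)=H_{u,q}(\alpha):=\inf_{\cD}\cost_\alpha(\cD),
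\]
where the infimum is over tables of all orders.
\end{definition}

\paragraph{An asymptotic law.} Our first result answers Question~\ref{q:law}.

\begin{theorem}[The typical length]\label{thm:law}
Fix $0<u\le q<1$. The function $H$ is positive and locally Lipschitz on $I_q$. If $n\to\infty$ with $\alpha_n$ in a compact subset of $I_q$, then a random $(u,q)$-function satisfies
\[
\ell(f)=\bigl(H(\alpha_n)+o(1)\bigr)\frac{2^n}{L_n},
\]
both in expectation and with high probability.
\end{theorem}

The compact set is arbitrary, so it may be allowed to grow slowly with $n$. Thus the theorem omits only those $n$ for which $\alpha_n$ is within some $\delta_n\to0$ of an endpoint of $I_q$.

\paragraph{An asymptotically optimal algorithm.} Our second result answers Question~\ref{q:alg} for the same $n$. We count an arithmetic operation or a biased coin toss as one step.

\begin{theorem}[Minimization on average]\label{thm:alg}
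Fix rational $0<u\le q<1$. There is a randomized algorithm that, given the truth table of any function $f$ on $Q_n$, outputs a DNF for $f$ in time $2^{(1+o(1))n}$. Under the hypotheses of Theorem~\ref{thm:law}, this DNF has $(1+o(1))\ell(f)$ terms with high probability.
\end{theorem}

\paragraph{Values of the profile.} The tools behind Theorem~\ref{thm:law} also give explicit information on $H$.

\begin{theorem}[Explicit bounds]\label{thm:values}
Let $\alpha\in I_q$.
\begin{enumerate}
\item We have $H_{u,q}(\alpha)\ge u/\alpha$, with equality if $\alpha\le 1/\log(e/u)$.
\item If $u=q=1/2$, then $1\le H(\alpha)<1.09$. Moreover, $\E\,\ell(f)\le 1.09\cdot 2^n/L_n$ for all sufficiently large $n$, with no restriction on the phase.
\end{enumerate}
\end{theorem}

For $u=q\to0$, the first item determines $H$ on all but an $O(1/\log(1/q))$ fraction of $I_q$. We stress what is \emph{not} proved. In general we know $H$ only through Definition~\ref{def:table}, and Theorems~\ref{thm:law} and~\ref{thm:alg} say nothing about the omitted windows.

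\paragraph{Other sources.} Our covering procedure is a form of R\"odl's nibble \cite{Rod85}, which Pippenger already used for this problem. Adjusting survival probabilities by extra coin tosses is a standard device; see, e.g., \cite{GPW23}. Section~\ref{sec:coupling} adapts \emph{spatial coupling}, which was introduced in coding theory \cite{FZ99,KRU13} and later used in lossy compression \cite{AMV15} and group testing \cite{CGHL21}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up notation. In Section~\ref{sec:cover} we cover a random set by subcubes, and in Section~\ref{sec:tables} we combine this with tables. Section~\ref{sec:coupling} develops spatially coupled covers. Theorems~\ref{thm:law} and~\ref{thm:alg} are proved in Section~\ref{sec:law}, and Theorem~\ref{thm:values} in Section~\ref{sec:values}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
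A set is \emph{$p$-random} if it contains each point independently with probability $p$.

We say that a sequence of integers $n\to\infty$ \emph{has phase} $\alpha>0$ if $2^{k_n}/L_n\to\alpha$ for some integers $k_n$. Since $L_{n+1}/L_n\to1$, every phase occurs. If the sequence $n$ has phase $\alpha$, then so do $\lceil n/2\rceil$ and, for fixed $K$, $n-K$.

\begin{definition}[Upper and lower limits]
Let $f$ be a random $(u,q)$-function on $Q_n$. We denote by $U_\alpha(u,q)$ the supremum of $\limsup L_n2^{-n}\E\,\ell(f)$ over all sequences of phase $\alpha$. We denote by $\lo_\alpha(u,q)$ the infimum of the corresponding $\liminf$. We set $U_\alpha(0,q):=0$.
\end{definition}

We use the following properties of $\Phi$. It is increasing in $\lambda$, and it is continuous in $\alpha$ by dominated convergence. Since $t\le\lceil t\rceil_\alpha<2t$,
\begin{equation}\label{eq:phi1}
\lambda\log\frac e\lambda\le\Phi_\alpha(\lambda)\le 2\lambda\log\frac e\lambda .
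\end{equation}
If $\rho$ is a price for $\alpha$, then splitting the integral at $p=2^{-\rho}$ gives
\begin{equation}\label{eq:phi2}
\Phi_\alpha(\lambda)\le\lambda\rho+2^{1-\rho}(\rho+2).
\end{equation}

\section{Covering a random set}\label{sec:cover}
For $x\in A\subseteq Q_m$, let $D_x$ be the number of $y$ of weight $k$ with $\mathrm{d}\mathbf 1_A(x;y)=0$. In other words, $D_x$ counts the $k$-dimensional subcubes of $A$ through $x$.

\begin{lemma}[Zeros of a random derivative]\label{lem:degree}
Let $A\subseteq Q_m$ be $p$-random. Suppose that $2^k\log(1/p)\le(1-\varepsilon)k\log m$ and $k^2m^{-\varepsilon}\le1/2$. Conditioned on $x\in A$, the variable $D_x$ has mean $D:=\binom mk p^{2^k-1}\ge1$ and variance at most $2k^2m^{-\varepsilon}D^2$.
\end{lemma}
\begin{proof}
The mean is clear, and $D\ge (m/k)^km^{-(1-\varepsilon)k}\ge1$. Two subcubes through $x$ with $j$ common directions share $2^j-1$ points other than $x$. Two uniformly random $k$-sets of directions share $j$ elements with probability at most $(k^2/m)^j$. For $1\le j\le k$ we have $2^j/j\le2^k/k$, and so $p^{-2^j}\le m^{(1-\varepsilon)j}$. Hence
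\[
\frac{\operatorname{Var}D_x}{D^2}\le\sum_{j=1}^k\Bigl(\frac{k^2}{m}\Bigr)^jp^{-2^j}\le\sum_{j\ge1}(k^2m^{-\varepsilon})^j\le2k^2m^{-\varepsilon}.\qedhere
\]
\end{proof}

We cover a random set in rounds. Each round uses directions that no earlier round has used. As a result, the set that it sees is exactly $p$-random, and Lemma~\ref{lem:degree} is the only estimate that we need.

\begin{proposition}[The basic cover]\label{prop:greedy}
Fix $0<\lambda<1$ and $0<\varepsilon<1/2$. There is a randomized procedure that writes any $A\subseteq Q_n$ as a union of subcubes in time $2^nn^{O(\log\log n)}$. If $A$ is $\lambda$-random and $n$ runs through a sequence of phase $\alpha$, then the expected number of subcubes is at most
\[
\Bigl(\frac{1+2\varepsilon}{1-\varepsilon}\,\Phi_{(1+2\varepsilon)\alpha}(\lambda)+o(1)\Bigr)\frac{2^n}{L_n}.
\]
In particular, $U_\alpha(\lambda,q)\le\Phi_\alpha(\lambda)$ for every $q\in[\lambda,1)$.
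\end{proposition}
\begin{proof}
Write $L=L_n$, $\gamma:=1-\varepsilon+\varepsilon^2$ and $p_i:=\lambda\gamma^i$. Let $M=O(\log L)$ be least with $\gamma^M\le L^{-2}$. Choose disjoint blocks of $m:=\lfloor n/M\rfloor$ coordinates, numbered $0,\dots,M-1$. For $i<M$, let $k_i$ be the largest integer with $2^{k_i}(1+2\varepsilon)\log(1/p_i)\le L$. We have $k_i\sim\log\log n$ uniformly in $i$, and $\log m\sim\log n$. Since $1/(1+2\varepsilon)<1-\varepsilon$, Lemma~\ref{lem:degree} applies to $(m,k_i,p_i)$ for large $n$.

Start with $A_0:=A$. Round $i$ works separately in each $m$-dimensional subcube whose free coordinates form block $i$. Let $D$ and $D_x$ refer to the part of $A_i$ in such a subcube, with $k=k_i$ and $p=p_i$.
\begin{enumerate}
\item Output each $k_i$-dimensional subcube of $A_i$ independently with probability $\varepsilon/D$.
\item Call $x\in A_i$ \emph{poor} if $(1-\varepsilon/D)^{D_x}>\gamma$. Output every poor point as a singleton.
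\item Given $A_i$, each $x\in A_i$ escapes these two steps with a known probability that is at most $\gamma$. Let $A_{i+1}$ consist of the points that escaped, together with covered points that are put back independently, with probabilities chosen so that $\Pr[x\in A_{i+1}\mid A_i]=\gamma$.
\end{enumerate}
At the end, output the points of $A_M$ as singletons. The union of the output is $A$, and the time bound is clear.

Now let $A$ be $\lambda$-random. Every point lies in $A_i$ with probability $p_i$. Call a subcube an \emph{$i$-slice} if its free coordinates are those of blocks $0,\dots,i-1$. Round $i$ acts inside $(i+1)$-slices with independent coins. So, by induction, the restrictions of $A_i$ to the $i$-slices are independent. The points of a subcube treated in round $i$ lie in distinct $i$-slices. Hence $A_i$ is $p_i$-random on that subcube.

Step 1 therefore outputs $\varepsilon p_i2^{n-k_i}$ subcubes in expectation. If $D_x\ge(1-\varepsilon/2)D$, then $(1-\varepsilon/D)^{D_x}\le e^{-\varepsilon+\varepsilon^2/2}\le\gamma$. By Chebyshev's inequality, a point is thus poor with probability $n^{-\Omega(1)}$. The expected number of singletons, including those of $A_M$, is $o(2^n/L)$.

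Finally, choose $a_n\to\alpha$ such that $a_nL$ is a power of two. Then $L/2^{k_i}=\lceil(1+2\varepsilon)\log(1/p_i)\rceil_{a_n}$. Since $\varepsilon p_i=(p_i-p_{i+1})/(1-\varepsilon)$,
\[
\sum_i\varepsilon p_i\frac{L}{2^{k_i}}\le\frac1{1-\varepsilon}\int_0^\lambda\Bigl\lceil(1+2\varepsilon)\log\frac1p\Bigr\rceil_{a_n}dp=\frac{1+2\varepsilon}{1-\varepsilon}\,\Phi_{(1+2\varepsilon)a_n}(\lambda).
\]
Both claims follow from the continuity of $\Phi$ in its subscript.
\end{proof}

\section{Tables and composition}\label{sec:tables}
A table reduces one covering problem to many sparse ones, one for each of its terms. We state the reduction in a form that allows randomness and repeated subcubes.

\begin{lemma}[Composition]\label{lem:comp}
Let $(A,B)$ be a random $(u,q)$-function on $Q_K$. Let $T_1,\dots,T_s\subseteq Q_K$ be fixed subcubes, and let $E_1,\dots,E_s$ be events that depend on $(A,B)$ and on extra coins. Suppose that $E_j$ implies $T_j\subseteq B$, and that $A$ is always covered by those $T_j$ for which $E_j$ occurs. Then, for every $\alpha>0$,
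\[
U_\alpha(u,q)\le2^{-K}\sum_jU_\alpha\bigl(\Pr[E_j],\,q^{|T_j|}\bigr).
\]
\end{lemma}
\begin{proof}
Write $Q_n=Q_K\times Q_{n-K}$. A random $(u,q)$-function on $Q_n$ consists of independent copies of $(A,B)$, one for each $y\in Q_{n-K}$. Toss the extra coins independently in each copy. Let $A_j$ be the set of $y$ in whose copy $E_j$ occurs, and let $B_j$ be the set of $y$ in whose copy $T_j\subseteq B$. Then $(A_j,B_j)$ is a random $(\Pr[E_j],q^{|T_j|})$-function on $Q_{n-K}$. If $\mathcal C_j$ is a DNF for it, then the subcubes $T_j\times C$, over all $j$ and $C\in\mathcal C_j$, form a DNF for the original function.
\end{proof}

Apply the lemma to the events $T\in\cD(g)$, and then use Proposition~\ref{prop:greedy}. Taking the infimum over tables gives
\begin{equation}\label{eq:upper}
U_\alpha(u,q)\le H_{u,q}(\alpha).
\end{equation}

\section{Spatially coupled covers}\label{sec:coupling}
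Proposition~\ref{prop:greedy} has two inefficiencies. It never passes through a point that no longer needs covering, and it pays separately for its cheap early rounds and its expensive late ones. In this section we remove both.

\begin{definition}[Path]\label{def:path}
Fix $q<1$. A \emph{path} is a continuously differentiable function $v:[0,\mu]\to[0,q]$, $\mu>0$, such that $\pi:=-v'$ takes values in $(0,1]$. Its \emph{entropy} is $J:=\int_0^\mu\kappa(t)\,dt$, where
\[
\kappa:=\pi\log\frac{\pi}{v}+(1-\pi)\log\frac{1-\pi}{q-v}.
\]
\end{definition}

Think of $t$ as the volume spent so far, and of $v(t)$ as the density of points that still need covering. At time $t$ we use subcubes in which a fraction $\pi(t)$ of the points need covering. Such a subcube is available with probability about $2^{-\kappa(t)}$ per point. By the log-sum inequality, $\kappa\ge\log(1/q)>0$. The next proposition says that only the \emph{average} of $\kappa$ has to be below the price.

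\begin{proposition}[Coupled cover]\label{prop: coupled}
Let $v$ be a path, and let $\rho$ be a price for $\alpha$ with $J<\mu\rho$. Then
\[
U_\alpha(v(0),q)\le\mu\rho+U_\alpha(v(\mu),q).
\]
\end{proposition}

The idea is to let different points follow the path with different delays. Each subcube that we select contains points at all stages of the path, in equal numbers. The probability that it is available then depends only on the average of $\kappa$.

\begin{proof}
We may assume that $0<v<q$ on $[0,\mu]$. Indeed, splitting $A$ at random and using Lemma~\ref{lem:comp} with $K=0$ gives $U_\alpha(v(0),q)\le U_\alpha(v(\delta),q)+\Phi_\alpha(v(0)-v(\delta))$. If $v(\mu)=0$, we also have $U_\alpha(v(\mu-\delta),q)\le\Phi_\alpha(v(\mu-\delta))$. So we can trim the path and let $\delta\to0$. After this reduction $\kappa$ is continuous.

Fix $\rho'$ with $J/\mu<\rho'<\rho$. Let $R=2^j$; all asymptotics in this proof are as $j\to\infty$. Put
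\[
C:=\lceil\mu2^{R\rho'}/R\rceil,\qquad \lambda:=\mu/(RC)\le2^{-R\rho'}.
\]
We construct events for Lemma~\ref{lem:comp} on a cube $Q_K$, where $K$ depends on $j$.

\medskip\noindent\emph{Ticks.} A point is \emph{open}, \emph{spare} or \emph{forbidden}. Initially these are the points of $A$, of $B\setminus A$ and of $Q_K\setminus B$. For $0\le t<RC$, put $v_t:=v(t\lambda)$ and $\pi_t:=(v_t-v(t\lambda+\lambda))/\lambda$. Define two distributions on the three states:
\[
P_t:=(v_t,\;q-v_t,\;1-q),\qquad \nu_t:=(\pi_t,\;1-\pi_t,\;0).
\]
Every point will undergo \emph{ticks} $0,\dots,RC-1$ in this order. In tick $t$, conditioned on its current state being $\sigma$, it is \emph{hit} with probability $\lambda\nu_t(\sigma)/P_t(\sigma)$. This is at most $1$ for large $j$. A point that is hit becomes spare. By induction, its state before tick $t$ has law $P_t$, and it is hit in that tick with probability $\lambda$. It ends up open with probability $v(\mu)$.

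\medskip\noindent\emph{The schedule.} An \emph{address} is an element of $\{0,\dots,R-1\}^j$. The \emph{windows} are the sets $W_b:=b+\{0,1\}^j$ for $b\in\{-1,\dots,R-1\}^j$. We process them in lexicographic order of $b$. An address $a$ lies in the $R$ windows $W_{a-e}$, $e\in\{0,1\}^j$, and meets them in decreasing lexicographic order of $e$. Let $s(e)\in\{0,\dots,R-1\}$ be the position of $e$ in that order.

Each point of $Q_K$ will have an address. Processing $W_b$ takes $C$ rounds. In round $c\in\{0,\dots,C-1\}$, every point with address $b+e$ undergoes tick
\[
t(e):=s(e)C+c.
\]
Thus every point undergoes all ticks in the right order.

A window is \emph{full} if all its elements are addresses. At most a $2j/R$ fraction of the addresses lie in a window that is not full. Identify the addresses with $\mathbb F_2^{j^2}$ through binary expansions. A full window is a product of $j$ two-element sets, so it is an affine subspace of dimension $j$.

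We now define $Q_K=\mathbb F_2^K$, together with a linear address map $\psi:\mathbb F_2^K\to\mathbb F_2^{j^2}$. There are $j^2$ coordinates that are mapped to a basis, so all addresses have equally many points. In addition, each round of each full window $W$ has $j$ coordinates of its own, which are mapped to a basis of the directions of $W$. The subcubes of $\psi^{-1}(W)$ with these $j$ free coordinates are the \emph{tiles} of that round. They partition $\psi^{-1}(W)$, and each contains exactly one point of each address in $W$.

\medskip\noindent\emph{Performing a round.} If the window is not full, each point is hit using a coin of its own. We call such hits \emph{private}.

Suppose that the window is full. Earlier rounds have only linked points that differ in coordinates belonging to those rounds. As in Proposition~\ref{prop:greedy}, the states of the $R$ points of a tile are therefore independent. Their vector $\omega$ has law $P:=\bigotimes_eP_{t(e)}$. Let $\nu:=\bigotimes_e\nu_{t(e)}$, and call $\omega$ \emph{good} if $\lambda\nu(\omega)\le P(\omega)$. If $\omega$ is good, we \emph{select} the tile with probability $\lambda\nu(\omega)/P(\omega)$, and then all its points are hit. Otherwise we do not select it.

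For the point with index $e$,
\[
\Pr[\text{the tile is selected and }\omega_e=\sigma]\le\lambda\nu_{t(e)}(\sigma).
\]
So we can add private hits, with probabilities depending only on the point's own state, to bring its hit probabilities up to those required by the tick. The point then receives a private hit in this round with probability $\lambda\cdot\nu(\omega\text{ is not good})$.

Under $\nu$, the variable $\log(\nu(\omega)/P(\omega))$ is a sum of $R$ independent terms of bounded variance. The term with index $e$ has mean $\kappa(t(e)\lambda)+o(1)$. There is one time $t(e)\lambda$ in each of the $R$ equal subintervals of $[0,\mu]$. Hence the sum has mean $R(J/\mu+o(1))$. If $\omega$ is not good, the sum exceeds $R\rho'$. By Chebyshev's inequality, this has $\nu$-probability $O(1/R)$.

\medskip\noindent\emph{The cost.} We apply Lemma~\ref{lem:comp} to the following events.
\begin{enumerate}
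\item For each tile, the event that it is selected. It has probability at most $\lambda$, and it implies that the tile lies in $B$. Each point is in at most $RC$ tiles, so there are at most $2^KC$ tiles.
\item For each point $x$, the event that it receives a private hit. Denote its probability by $\zeta_x$. The average of $\zeta_x$ is at most $\mu(2j/R+O(1/R))=o(1)$.
\item For each point, the event that it ends up open.
\end{enumerate}
Every point of $A$ is either hit or ends up open. Using Proposition~\ref{prop:greedy} for the first two kinds of events, we get
\[
U_\alpha(v(0),q)\le C\,\Phi_\alpha(\lambda)+2^{-K}\sum_x\Phi_\alpha(\zeta_x)+U_\alpha(v(\mu),q).
\]
The middle term is $o(1)$, by \eqref{eq:phi1} and the concavity of $\zeta\log(e/\zeta)$. Since $R\rho$ is a price, \eqref{eq:phi2} bounds the first term by $C\lambda R\rho+C2^{1-R\rho}(R\rho+2)=\mu\rho+o(1)$.
\end{proof}

\section{The asymptotic law}\label{sec:law}
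In this section $u$ and $q$ are fixed, and we omit them from $U_\alpha$ and $\lo_\alpha$. We start with a bound that gives the positivity of $H$.

\begin{lemma}[Volume bound]\label{lem:volume}
For $\alpha\in I_q$ we have $H(\alpha)\ge u/\alpha$.
\end{lemma}
\begin{proof}
In any table, $\lambda_T\le q^{|T|}$. Since $\lceil\beta\rceil_\alpha=1/\alpha$ and $|T|$ is a power of two, $\Phi_\alpha(\lambda_T)\ge\lambda_T\lceil|T|\beta\rceil_\alpha=\lambda_T|T|/\alpha$. The terms cover $A$, so $\sum_T\lambda_T|T|\ge u2^K$.
\end{proof}

\subsection{Optimal DNFs form a good table}
The main point of the proof is a converse to \eqref{eq:upper}. We know nothing about the structure of shortest DNFs, but we do not need to. There are only about $2^{K+L_K}$ relevant subcubes in $Q_K$, so almost all terms of a shortest DNF have $\lambda_T\ge2^{-(1+o(1))L_K}$. This is just what is needed to lift them.

Fix $\alpha\in I_q$ and a sequence $K\to\infty$ of phase $\alpha$. Write $L=L_K$, and let $r=2^k$ satisfy $r/L\to\alpha$. Let $\cD_K$ be a table that assigns a shortest DNF to every function on $Q_K$, so that $\sum_T\lambda_T=\E\,\ell(g)$. Fix $0<\varepsilon<2\alpha\beta-1$, and call $T$ \emph{rare} if $\lambda_T<2^{-(1+\varepsilon)L}$.

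\begin{lemma}[Rare terms are negligible]\label{lem:rare}
For large $K$, every $T$ with $|T|>r$ is rare. Moreover, $\sum_{T\text{ rare}}\Phi_{\alpha'}(\lambda_T)=o(2^K)$ for every $\alpha'>0$.
\end{lemma}
\begin{proof}
If $|T|\ge2r$, then $\lambda_T\le2^{-2r\beta}=2^{-(2\alpha\beta+o(1))L}$. This proves the first claim.

There are at most $2^KK^d$ subcubes of dimension $d$. Since $k\sim\log\log K$, at most $2^{K+(1+o(1))L}$ subcubes have dimension at most $k+2$. By \eqref{eq:phi1}, each rare one contributes $O(L)2^{-(1+\varepsilon)L}$, for a total of $o(2^K)$.

For $d\ge k+3$, put $z:=2^d\beta$. Then $z/d\ge8r\beta/(k+3)\ge3\log K$ for large $K$, so $K^d\le2^{z/3}$. As $\lambda_T\le2^{-z}$, dimension $d$ contributes at most $2^K\cdot2(z+2)2^{-2z/3}$. The values of $z$ exceed $L$ and grow geometrically, so these contributions sum to $o(2^K)$.
\end{proof}

The table $\cD_K$ is cheap at every smaller phase.

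\begin{proposition}[Lifting to a smaller phase]\label{prop:down}
If $\alpha'<\alpha$ lie in $I_q$, then $H(\alpha')\le(\alpha/\alpha')\,\lo_\alpha$.
\end{proposition}
\begin{proof}
The number $\rho:=r/\alpha'$ is a price for $\alpha'$, and $\rho/L\to\alpha/\alpha'$. Choose $\varepsilon$ with $1+\varepsilon<\alpha/\alpha'$. By \eqref{eq:phi2}, $\Phi_{\alpha'}(\lambda_T)\le(1+o(1))\lambda_T\rho$ uniformly over the non-rare $T$. Together with Lemma~\ref{lem:rare}, this gives
\[
H(\alpha')\le\cost_{\alpha'}(\cD_K)\le\Bigl(\frac\alpha{\alpha'}+o(1)\Bigr)\frac{L\,\E\,\ell(g)}{2^K}+o(1).
\]
Now take the $\liminf$, and then the infimum over all sequences of phase $\alpha$.
\end{proof}

At a slightly larger phase, the terms of $\cD_K$ are a little too unlikely to be lifted at the same price. However, it is much likelier that $T$ lies in $B$ than that the table uses $T$. We therefore dilute each lifted term with a small proportion of copies of $T$ that are allowed but not needed.

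\begin{proposition}[Lifting to a larger phase]\label{prop:up}
If $\alpha<\alpha'$ lie in $I_q$, then
\[
U_{\alpha'}\le\frac{1-\alpha\beta}{1-\alpha'\beta}\,\lo_\alpha .
\]
\end{proposition}
\begin{proof}
Choose $\theta\in(0,1)$ with $1-\theta+\theta\alpha\beta<\alpha/\alpha'$. This is possible because $\alpha'\beta<1$. Choose $\varepsilon$ so small that also
\[
(1-\theta)(1+\varepsilon)+\theta\alpha\beta<\alpha/\alpha'.
\]
Let $\rho:=r/\alpha'$, which is a price for $\alpha'$.

Let $T$ be non-rare, and put $q_T:=q^{|T|}\ge\lambda_T$. Consider the path $v(t):=\lambda_T-(1-\theta)t$ with parameter $q_T$, up to time $\mu:=\lambda_T/(1-\theta)$. Since $q_T-v\ge q_T(1-v/\lambda_T)$,
\[
\kappa\le(1-\theta)\log\frac1{\lambda_T}+\theta\log\frac1{q_T}+(1-\theta)\log\frac{\lambda_T}{v}+\theta\log\frac1{1-v/\lambda_T}.
\]
Each of the last two logarithms has average $\log e$ along the path. By Lemma~\ref{lem:rare}, $|T|\le r$. Hence, for large $K$ and all non-rare $T$,
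\[
J/\mu\le(1-\theta)(1+\varepsilon)L+\theta r\beta+\log e<\rho .
\]
Proposition~\ref{prop: coupled} now gives $U_{\alpha'}(\lambda_T,q_T)\le\lambda_T\rho/(1-\theta)$.

Apply Lemma~\ref{lem:comp} to $\cD_K$. For the rare terms use Proposition~\ref{prop:greedy} and Lemma~\ref{lem:rare}. We obtain
\[
U_{\alpha'}\le\frac{\rho}{1-\theta}\cdot\frac{\E\,\ell(g)}{2^K}+o(1),\qquad\text{and therefore}\qquad U_{\alpha'}\le\frac{\alpha/\alpha'}{1-\theta}\,\lo_\alpha .
\]
It remains to let $1-\theta$ increase to its supremum, which is $(\alpha/\alpha')(1-\alpha'\beta)/(1-\alpha\beta)$.
\end{proof}

\subsection{The typical length}
\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $\alpha<\alpha'$ lie in $I_q$. By \eqref{eq:upper} and Propositions~\ref{prop:down} and~\ref{prop:up},
\[
\lo_\alpha\le U_\alpha\le H(\alpha)\le\frac{\alpha'}\alpha\,\lo_{\alpha'}\le\frac{\alpha'}\alpha\,U_{\alpha'}\le\frac{\alpha'}\alpha\cdot\frac{1-\alpha\beta}{1-\alpha'\beta}\,\lo_\alpha .
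\]
All these quantities are finite by Proposition~\ref{prop:greedy}. Letting $\alpha'\downarrow\alpha$ gives $\lo_\alpha=U_\alpha=H(\alpha)$. The two propositions now say that $\alpha H(\alpha)$ is nondecreasing and that $(1-\alpha\beta)H(\alpha)$ is nonincreasing. Hence $H$ is locally Lipschitz on $I_q$. It is positive by Lemma~\ref{lem:volume}.

By compactness and the continuity of $H$, it suffices to prove the formula along sequences with $\alpha_n\to\alpha\in I_q$. Put $X:=L_n2^{-n}\ell(f)$. We have just shown that $\E X\to H(\alpha)$.

For concentration, split $Q_n$ into parallel subcubes of dimension $n':=\lceil n/2\rceil$. Let $Y$ be $L_n2^{-n}$ times the sum of the DNF lengths of the restrictions of $f$ to them. Then $X\le Y$. Since $n'$ also has phase $\alpha$, we have $\E Y\to H(\alpha)$. The summands are independent and at most $2^{n'}$, so $\operatorname{Var}Y\le L_n^22^{n'-n}\to0$. Consequently,
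\[
\E|X-H(\alpha)|\le\E(Y-X)+\E|Y-H(\alpha)|\to0.\qedhere
\]
\end{proof}

\subsection{The algorithm}
Spatial coupling was needed only for the analysis. The algorithm itself uses nothing but tables and the basic cover.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A \emph{trial} is a pair $(\cD,\varepsilon)$, where $\cD$ is a table, of some order $K$, and $\varepsilon\in\{1/3,1/4,\dots\}$. To run it on $f$, compute for every subcube $T\subseteq Q_K$ the set
\[
A_T:=\{y\in Q_{n-K}: T\in\cD(f(\cdot,y))\}.
\]
Cover $A_T$ by the procedure of Proposition~\ref{prop:greedy} with parameters $\lambda_T$ and $\varepsilon$, or by singletons if $\lambda_T=0$. Output $T\times C$ for every subcube $C$ in this cover. The result is a DNF for $f$.

Fix a computable enumeration of the trials. The algorithm runs the first $n$ of them, aborting each after $2^{n+\sqrt n}$ steps. It returns the shortest among the completed DNFs and the DNF that lists the points of $A$. This takes time $2^{(1+o(1))n}$, and every fixed trial is completed once $n$ is large.

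Let $f$ be random. As before, we may assume that $\alpha_n\to\alpha\in I_q$. Let $Z$ be $L_n2^{-n}$ times the length of the output. Each $A_T$ is $\lambda_T$-random, so every fixed trial gives
\[
\limsup\E Z\le\frac{1+2\varepsilon}{1-\varepsilon}\,\cost_{(1+2\varepsilon)\alpha}(\cD).
\]
Letting $\varepsilon\to0$ and taking the infimum over $\cD$ yields $\limsup\E Z\le H(\alpha)$. With $X$ as in the previous proof, we have $Z\ge X$ and $\E X\to H(\alpha)$. Thus $Z-X\to0$ in probability. Since $X\to H(\alpha)>0$ in probability, the theorem follows.
\end{proof}

\section{Evaluating the profile}\label{sec:values}
\begin{proof}[Proof of Theorem~\ref{thm:values}]
For the first item, the lower bound is Lemma~\ref{lem:volume}. The path $v(t)=u-t$ has $\mu=u$ and $J/\mu=\log(e/u)$. If $\alpha<1/\log(e/u)$, then Proposition~\ref{prop: coupled} with $\rho=1/\alpha$ gives $H(\alpha)=U_\alpha(u,q)\le u/\alpha$. The case $\alpha=1/\log(e/u)$ follows by continuity.

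Now let $u=q=1/2$. The lower bound is the entropy argument of \cite{Pip03}. By \eqref{eq:phi1}, $\Phi_\alpha(\lambda_T)$ is at least the Shannon entropy of the event $T\in\cD(g)$. These events together determine $g$, which has entropy $2^K$. So every table has cost at least $1$.

For the upper bound we use a one-parameter family of paths from $v_0$ down to $v_1$. For $a\ge1/2$, put $b:=a-1/2$ and take $\pi=(b+v)/a$. Then $1-\pi=(1/2-v)/a$, so $\kappa=\pi\log((b+v)/v)-\log a$. It follows that
\[
\mu=a\ln\frac{b+v_0}{b+v_1},\qquad J=-\mu\log a+\Bigl[(b+v)\log(b+v)-v\log v\Bigr]_{v=v_1}^{v=v_0}.
\]
Differentiating gives $dJ/da=-(d\mu/da)\log a$. Moreover, $\mu=\int_{v_1}^{v_0}\frac{a}{a-(1/2-v)}\,dv$ decreases with $a$. Hence, on any interval of values of $a$, the entropy $J$ is largest at an endpoint.

Table~\ref{tab:paths} evaluates these formulas at two values of $a$ for each of five pairs $(v_0,v_1)$.

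\begin{table}[ht]
\centering
\caption{Paths for $q=1/2$. The values of $J$ are rounded up.}\label{tab:paths}
\medskip
\begin{tabular}{c|c|ccc|ccc}
row & $v_0\to v_1$ & $a$ & $J$ & $J/\mu$ & $a$ & $J$ & $J/\mu$\\ \hline
1 & $1/2\to0$   & $1$   & $1$      & $1.443$ & $3.25$ & $1.0898$ & $2.007$\\
2 & $1/2\to1/8$ & $1$   & $0.5488$ & $1.168$ & $3$    & $0.5902$ & $1.473$\\
3 & $1/8\to0$   & $1$   & $0.4513$ & $2.022$ & $2$    & $0.4757$ & $2.971$\\
4 & $1/2\to1/4$ & $1/2$ & $0.3466$ & $1$     & $2$    & $0.3201$ & $1.198$\\
5 & $1/4\to0$   & $1$   & $0.6888$ & $1.699$ & $2$    & $0.7272$ & $2.358$
\end{tabular}
\end{table}

Suppose that a price $\rho$ lies strictly between the two values of $J/\mu$ in a row. By continuity, we can choose an intermediate $a$ for which $J/\mu$ is smaller than $\rho$ and arbitrarily close to it. Proposition~\ref{prop: coupled} then shows that $U_\alpha(v_0,1/2)-U_\alpha(v_1,1/2)$ is at most the larger value of $J$ in that row. We obtain the following bounds on $U_\alpha(1/2,1/2)$.
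\begin{itemize}
\item For $\alpha\in[0.5,0.69]$, row 1 with price $1/\alpha$ gives $1.0898$.
\item For $\alpha\in[0.69,0.85]$, rows 2 and 3 with prices $1/\alpha$ and $2/\alpha$ give $1.0659$.
\item For $\alpha\in[0.85,1)$, rows 4 and 5 with prices $1/\alpha$ and $2/\alpha$ give $1.0738$.
\end{itemize}
Thus $H(\alpha)\le1.0898$ on $I_{1/2}$. A sequence of phase $1$ also has phase $1/2$, so every sequence of integers $n\to\infty$ has a subsequence whose phase lies in $[1/2,1)$. This gives the bound for all large $n$.
\end{proof}

\section{Open problems}\label{sec:open}
Every table gives an upper bound on $H$, but we have no estimate for how fast these bounds converge. We therefore do not know whether $H$ can be computed to any prescribed accuracy. The following question asks for a closed form.

\begin{question}
For uniformly random functions, is $H(\alpha)$ equal to the best bound obtained by applying Proposition~\ref{prop: coupled} repeatedly?
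\end{question}

Near an endpoint of $I_q$, a typical point lies in only $2^{o(L_n)}$ subcubes of the largest useful size. This leaves no room for the dilution in Proposition~\ref{prop:up}.

\begin{question}
What is the asymptotic length in the omitted windows? Does Theorem~\ref{thm:alg} hold for all $n$?
\end{question}

\end{document}
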